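\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\G}{\mathcal G}
\newcommand{\s}{\mathfrak s}
\newcommand{\tR}{\widetilde R}
\newcommand{\thmr}{\widetilde{\mathit{HMR}}}
\newcommand{\spinc}{spin\textsuperscript{c}}
\newcommand{\rrsc}{\textsc{rrs}\textsuperscript{c}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
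\begin{document}
\title[Gradings and orientations in real monopole Floer theory]{Gradings and orientations in multi-framed real monopole Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper decides, for every marking of a real three-manifold and every relative real \spinc{} structure, whether framed real monopole Floer homology has a relative mod two grading and whether it can be coherently oriented over $\Z$. Both obstructions are components of a polarization class, which is computed in full from the first Chern class and the cup product of a surgery on the quotient manifold. The paper also constructs cobordism maps over $\Z$, shows that coherent orientations cannot be chosen naturally for all links in $S^3$, and computes the obstruction to orientability on closed real 4-manifolds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
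Real Seiberg--Witten theory counts monopoles that are invariant under an antilinear lift of an involution~\cite{TW,Li22,Bar}. Some of its main applications require signs. For instance, Miyazawa's exotic projective planes in $S^4$~\cite{Miy23} are detected by an integer whose parity carries no information. Signs are delicate here because the real Dirac operator is not complex linear.

Let $\F$ be the field with two elements. Li~\cite{Li26} associated to a real 3-manifold $(Y,\tau)$ with a set $\mathbf p$ of fixed basepoints a framed Floer homology $\thmr(Y,\tau,\mathbf p)$, which splits along relative real \spinc{} (\rrsc) structures. He proved that it is a functor to $\F$-vector spaces. He also obtained a relative mod two grading under two hypotheses: every component of $\Fix\tau$ is marked, and the cover $Y\to Y'=Y/\tau$ is defined by an oriented Seifert surface. Orientations are left open in that paper, and its 4-manifold invariants are defined under an assumption of orientability.

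Under the same two hypotheses, Li and Manolescu~\cite{LM} have since made the grading absolute, and Li~\cite{Li26b} has computed the Euler characteristic for links in $S^3$. For the real Heegaard Floer homology of Guth and Manolescu~\cite{GM}, Bonciocat~\cite{Bon} found the exact obstructions to gradings and to integer coefficients when each fixed circle carries one basepoint.

This paper solves both obstruction problems in monopole theory, with no hypothesis on the cover or on the marking. All real manifolds are assumed connected. Let $\Gamma$ be the group of components of the framed gauge group. An \rrsc{} structure $\tR$ singles out a parity of framings on each fixed circle. Equivariant surgery on the \emph{unmarked} circles with such framings produces a real manifold whose quotient is denoted $Y'_{\tR}$. Each $g\in\Gamma$ determines a class $g'\in H^1(Y'_{\tR};\F)$ (see Section~\ref{sec:marked}). Put
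\[
T(g,h,k)=\langle g'\cup h'\cup k',[Y'_{\tR}]\rangle\in\F .
\]

\begin{theorem}\label{thm:main}
Let $\tR$ be an \rrsc{} structure on a marked real 3-manifold $(Y,\tau,\mathbf p)$, with underlying \spinc{} structure $\s$.
\begin{enumerate}
\item[(a)] A relative mod two grading exists if and only if $T(g,g,g)=0$ for all $g\in\Gamma$.
\item[(b)] A coherent orientation exists if and only if $T(g,h,h)=T(g,g,g)\,T(h,h,h)$ for all $g,h\in\Gamma$. The coherent orientations then form a torsor over $\Hom(\Gamma,\pm1)$. Each defines an invariant $\thmr(Y,\tR;\Z)$, the homology of a complex that reduces mod two to Li's.
\item[(c)] The polarization class in $KO^1$ of the framed configuration space vanishes if and only if $c_1(\s)$ is torsion and $T=0$.
\end{enumerate}
\end{theorem}

As in~\cite{Li26,Bon}, gradings and orientations are required to be consistent on all homotopy classes of paths, whether or not these contain trajectories. The next statement is the sharp form of~\cite[Thm.~1.2]{Li26}.

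\begin{cor}\label{cor:all}
Suppose that $(Y,\tau,\mathbf p)$ has an \rrsc{} structure. All of its \rrsc{} structures have relative mod two gradings if and only if
\begin{enumerate}
\item[(i)] every $g\in\Gamma$ equals $1$ on the whole fixed set, and
\item[(ii)] $(g')^3=0$ in $H^3(Y';\F)$ for every $g\in\Gamma$.
\end{enumerate}
All of them have both gradings and coherent orientations if and only if \textup{(i)} holds and $g'\cup (h')^2=0$ for all $g,h\in\Gamma$.
\end{cor}

Call a manifold \emph{fully marked} if every component of the fixed set meets the marking. Links and link cobordisms will stand for their branched double covers. Let $\textsc{rcob}^{\rm or}_*$ be the category of marked real 3-manifolds with coherent orientations and of compatibly oriented marked cobordisms (Definition~\ref{def:orcob}).

\begin{theorem}\label{thm:functor}
The groups $\thmr(-;\Z)$ define a functor from $\textsc{rcob}^{\rm or}_*$ to finitely generated abelian groups. Its chain maps reduce mod two to Li's. For fully marked links in $S^3$ the following hold.
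\begin{enumerate}
\item[(a)] Every \rrsc{} structure has a coherent orientation.
\item[(b)] For links of non-zero determinant it is unique. Every fully marked surface in $I\times S^3$ between two such links, orientable or not, gives a cobordism that can be compatibly oriented.
\item[(c)] No choice of coherent orientations for all links allows every fully marked cobordism to be compatibly oriented. This fails already for traces of isotopies of the torus link $T(6,6)$, in torsion \spinc{} structures.
\end{enumerate}
\end{theorem}

The last result settles the orientability assumed in~\cite[\S8]{Li26}.

\begin{theorem}\label{thm:closed}
Let $X$ be a closed marked real 4-manifold with an \rrsc{} structure. Let $g$ be a framed gauge transformation having $-1$ as a regular value, and let $Z=g^{-1}(-1)$. The first Stiefel--Whitney class of the determinant line, evaluated on the loop defined by $g$, is
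\[
\dim_{\C}\ker D_Z\equiv\frac14\Big(\int_N c_1(A^t)^2-\sigma(N)\Big)\pmod 2 .
\]
Here $D_Z$ is the Dirac operator of any invariant metric and real connection on $Z$. The manifold $N$ is any \spinc{} filling of $Z$, and $A$ is any extension of the connection that is a product near the boundary.
\end{theorem}

Lemma~\ref{lem:regular} reduces every loop to this case. The determinant line is always orientable when $X$ is fully marked and $H^1(X/\tau;\F)=0$. It can fail to be orientable on a fully marked $T^2\times S^2$.

\subsection{Relations with other work}
In the fully marked case $Y'_{\tR}=Y'$, and the conditions in Theorem~\ref{thm:main}(a),(b) are those found by Bonciocat~\cite{Bon} for $\widehat{\mathit{HFR}}$. The isomorphism $\thmr\cong\widehat{\mathit{HFR}}$ is conjectural, and the proofs here are independent of his. Bonciocat also proposed that the obstructions should come from a polarization class defined in $KR$-theory. For general markings the obstructions depend on $\tR$, and they occur even for links in $S^3$ (Lemma~\ref{lem:66}).

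Theorem~\ref{thm:main}(c) is the real counterpart of the cup product condition under which Sasahira and Stoffregen~\cite{SS} construct Seiberg--Witten Floer spectra. No spectrum is constructed here. Nor are absolute gradings constructed; where the one in~\cite{LM} is defined, it also grades the integral groups.

For free involutions, that is, for $\mathrm{Pin}^-(2)$-monopoles, Miyazawa~\cite{Miy21} localized the orientation obstruction to $g^{-1}(-1)$ by a Witten deformation and gave non-orientable examples. Cr\'etois~\cite{Cre} treated the analogous problem on real curves. The proof of Theorem~\ref{thm:closed} allows fixed points. It adapts the deformation of boundary conditions used for the splitting theorem in~\cite{BB}.

\subsection{Organization}
Section~\ref{sec:model} describes the obstructions in a finite-dimensional model. Section~\ref{sec:marked} defines $T$, and Section~\ref{sec:index} computes the polarization class. Sections~\ref{sec:floer} and~\ref{sec:functor} construct the integral theory. Section~\ref{sec:closed} treats closed 4-manifolds, and Section~\ref{sec:grading} treats gradings.

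\section{The finite-dimensional model}\label{sec:model}
This section is only motivation. The Hessians of a real Floer theory define a map from its configuration space to the space of real self-adjoint Fredholm operators, which has the homotopy type of $U/O$. The first three homotopy groups of $U/O$ are generated by the following families of matrices, each invertible away from $\xi=0$. Here $\sigma_j$ are the Hermitian Pauli matrices.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Group & Family & Obstructs & Value mod two\\ \hline
$\pi_1=\Z$ & $\xi$ on $\R$ & gradings & $T(g,g,g)$\\
$\pi_2=\F$ & $\left(\begin{smallmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{smallmatrix}\right)$ on $\R^2$ & orientations & $T(g,g,h)$\\
$\pi_3=\F$ & $\sum\xi_j\sigma_j$ on $\C^2=\R^4$ & stable framings & $T(g,h,k)$\\ \hline
\end{tabular}
\end{center}
In the second family, for example, the negative eigenline is a M\"obius band around the origin. Each generator is the product of the preceding one with the Hopf map, and the third comes from a complex family. Thus one complex index computation determines all three rows mod two.

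\section{Marked real manifolds}\label{sec:marked}
\subsection{Gauge groups}
Let $(M,\tau,\mathbf c)$ be a marked real 3- or 4-manifold~\cite[\S3]{Li26}. So $\tau$ preserves the orientation, its fixed set has codimension two, and $\mathbf c$ is a non-empty submanifold of the fixed set, of codimension three in $M$. Write $M'=M/\tau$. The antilinear involution of the spinor bundle $S$ is denoted $R$.

The real gauge group $\G(M)$ consists of the maps $g\colon M\to S^1$ with $g\circ\tau=g^{-1}$. On each component $K$ of the fixed set such a map is a constant $(-1)^{\epsilon_K(g)}$. The framed gauge group $\G_{\mathbf c}$ is the subgroup with $g|_{\mathbf c}=1$. Put
\[
G(M)=\pi_0\G(M),\qquad \Gamma(M)=\pi_0\G_{\mathbf c}\subset G(M).
\]
By~\cite[\S4]{Li26}, the components of $\G(M)$ are contractible, $G\cong\{\pm1\}\times H^1(M;\Z)^{-\tau^*}$, and $\Gamma$ is free abelian of finite index in $G$. The framed configuration space $\widetilde{\mathcal B}$ is homotopy equivalent to a torus with fundamental group $\Gamma$. For a 3-manifold $Y$, the real spectral flow around the loop defined by $g$ is, up to a sign convention,
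\[
\mu(g)=\tfrac12\langle c_1(\s)\cup[g],[Y]\rangle .
\]

Suppose that $g=1$ on the fixed set. The quotient of $\{(x,z):z^2=g(x)\}$ by $(x,z)\mapsto(\tau x,\bar z)$ is an unbranched double cover of $M'$. Let $g'\in H^1(M';\F)$ be its class. The assignment $g\mapsto g'$ is a homomorphism, and
\begin{equation}\label{eq:square}
g'=0\quad\Longleftrightarrow\quad g=h^2\text{ for some }h\in\G(M).
\end{equation}
The set $Z_g=g^{-1}(-1)$ lies where $\tau$ acts freely. Hence, after a homotopy, any finite collection of such sets consists of hypersurfaces in general position. The principal square root trivializes the cover away from $Z'_g=Z_g/\tau$ and changes sign across it. So $g'$ is dual to $Z'_g$.

\subsection{Surgery on the unmarked circles}
Let $K$ be a fixed circle in $Y$ with a normal framing $\hat n$. An eigenline $E\subset S|_K$ of $i\rho(\hat n)$ is preserved by $R$. A full twist of $\hat n$ changes $w_1(E^R)$~\cite[\S3.3]{Li26}. Call $\hat n$ \emph{admissible} if $E^R$ is non-orientable.

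\begin{lem}\label{lem:handle}
Attach $D^2\times D^2$, with involution $(x,y)\mapsto(x,-y)$, to $I\times Y$ along an admissibly framed fixed circle. Then the real \spinc{} structure extends over the handle.
\end{lem}
\begin{proof}
Real \spinc{} structures on a tubular neighbourhood of $K$ form a torsor over the Real line bundles there, that is, over the real line bundles on $K$. So there are two, and $w_1(E^R)$ distinguishes them. It remains to see that the product framing of $\partial D^2\times0\subset S^3$ is admissible for the standard structure on the handle. This framing is normal to an invariant 2-sphere, on which $E$ has degree $\pm1$. The degree of a Real line bundle on that sphere agrees mod two with $w_1$ of its real part on the equator.
\end{proof}

Attach such a handle along every unmarked circle, and let $Y_{\tR}$ be the new boundary. The involution is free on the new solid tori, so $Y_{\tR}$ is fully marked. Its quotient $Y'_{\tR}$ is an integral surgery on the unmarked components of the branch link. A full twist upstairs changes the surgery coefficient by two.

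Every $g\in\Gamma$ can be made locally constant near the fixed set and then extended by constants over the handles. This defines $g'\in H^1(Y'_{\tR};\F)$, and hence the form $T$. The value of $g'$ on the meridian of a surgered component $K$ is $\epsilon_K(g)$. Proposition~\ref{prop:index} will show that $T$ does not depend on the admissible framings.

Suppose $Y'=S^3$, and let $A$ be the linking matrix of the surgery. View $\epsilon(g)$ as a vector with entries $0,1$. The integral Bockstein of $g'$ is dual to $\frac12A\epsilon(g)$ in the basis of meridians, and it reduces to $(g')^2$. Hence
\begin{equation}\label{eq:linking}
T(g,g,h)=\tfrac12\,\epsilon(h)^{t}A\,\epsilon(g)\bmod 2 .
\end{equation}

\begin{lem}\label{lem:arc}
Let $K_0\ne K_1$ be fixed circles. There is a Real line bundle such that twisting by it changes the parity of the admissible framings exactly on $K_0$ and $K_1$, and changes $\mu(g)$ by $\epsilon_{K_0}(g)+\epsilon_{K_1}(g)$ mod two.
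\end{lem}
\begin{proof}
Join $K_0$ to $K_1$ by an arc in $Y'$ whose interior avoids the branch link. Its preimage is a circle $\delta$ on which $\tau$ acts by a reflection. The normal bundle of $\delta$ is a Real line bundle. Pull it back to a tubular neighbourhood, and extend it trivially using the tautological section. The resulting Real bundle has a real section vanishing transversely along $\delta$, hence once on each of $K_0$ and $K_1$. This proves the first claim. The change in $\mu(g)$ is the degree of $g$ on $\delta$, which is odd exactly when $g$ has opposite signs at the two fixed points.
\end{proof}

\section{Index classes over framed configuration spaces}\label{sec:index}
\subsection{Components of the index}
Let $M$ be closed of dimension $n\in\{3,4\}$, with a real \spinc{} structure. Let $B$ be compact with trivial involution. A Real bundle on $M\times B$ gives a family of twisted Dirac operators on $R$-invariant spinors. They are real Fredholm operators, and are self-adjoint when $n=3$. By~\cite{AS}, this defines a homomorphism
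\[
\Ind\colon KR(M\times B)\to KO^{4-n}(B),
\]
natural in $B$. If $E$ is a complex bundle, the invariant sections of $S\otimes(E\oplus\tau^*\bar E)$ are the same as the sections of $S\otimes E$. Therefore
\begin{equation}\label{eq:transfer}
\Ind(E\oplus\tau^*\bar E)=r\,\Ind_{\C}(E),
\end{equation}
where $r$ is realification.

Recall that $KO^j(\mathrm{pt})$ is $0,\ \Z,\ \F\eta,\ \F\eta^2$ for $j=1,0,-1,-2$, and that $r\colon K^{-2}(\mathrm{pt})\to KO^{-2}(\mathrm{pt})$ is onto. The group $KO^*(\bT^k)$ is free over $KO^*(\mathrm{pt})$ on the products of distinct classes among the standard $u_1,\dots,u_k\in KO^1(\bT^k)$.

For $g\in\G(M)$, let $P_g$ be the Real line bundle on $M\times\R/\Z$ defined by $(x,t,z)\sim(x,t+1,g(x)z)$. It has the real section $z=1-t+tg(x)$, $0\le t\le1$, whose zero set is $Z_g\times\{\frac12\}$. Given $g_1,\dots,g_k$, let $P_i$ be the bundle $P_{g_i}$ on the $i$th circle of $M\times\bT^k$. The product $\prod(P_i-1)$ vanishes on each subtorus $t_i=0$, so
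\[
\Ind\prod_{i=1}^k(P_i-1)=\kappa(g_1,\dots,g_k)\,u_1\cdots u_k,\qquad \kappa(g_1,\dots,g_k)\in KO^{4-n-k}(\mathrm{pt}).
\]
For $n=3$, $\kappa(g)=\pm\mu(g)$. For $n=4$, $\kappa(g)\in\F\eta$ is $w_1$ of the real Dirac determinant line on the loop defined by $g$. It will be identified with an element of $\F$ when convenient.

For $n=3$, the \emph{polarization class} is the class in $KO^1(\widetilde{\mathcal B})$ of the family of extended Hessians. Up to bounded terms, these are the sum of the real Dirac operator and a constant operator on forms. So if $g_1,\dots,g_b$ is a basis of $\Gamma$, the class is
\begin{equation}\label{eq:polar}
\Ind(P_1\cdots P_b)=\sum_{i_1<\dots<i_k}\kappa(g_{i_1},\dots,g_{i_k})\,u_{i_1}\cdots u_{i_k}.
\end{equation}

\begin{lem}\label{lem:hopf}
$\kappa(g,g,g_2,\dots,g_k)=\eta\,\kappa(g,g_2,\dots,g_k)$.
\end{lem}
\begin{proof}
Let $m\colon\bT^2\to\bT^1$ be addition. Then $m^*P_g$ is the product of the two copies $P_0,P_1$ of $P_g$, so
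\[
m^*(P_g-1)=(P_0-1)+(P_1-1)+(P_0-1)(P_1-1).
\]
The Hopf construction on $m$ is the Hopf map, so $m^*u=u_0+u_1+\eta\,u_0u_1$. Pull back the equation defining $\kappa(g,g_2,\dots,g_k)$ and compare top coefficients.
\end{proof}

\begin{lem}\label{lem:three}
Let $n+k=6$. Suppose that Real line bundles $L_1,L_2,L_3$ on $M\times\bT^k$ have real sections whose common zeros are transverse and form $N$ free orbits. Then
\[
\Ind\prod(L_i-1)=N\eta^2\,u_1\cdots u_k .
\]
\end{lem}
\begin{proof}
The product is represented by the tensor product of the three complexes $\underline{\C}\to L_i$, which is exact away from the common zeros. Choose one point in each orbit. The product is then $E+\tau^*\bar E$, where $E$ is a sum of $N$ classes, each a generator of the compactly supported $K$-theory of a small 6-ball. By the families index theorem~\cite{AS4,APS}, each summand has complex index $\pm\beta\,u_1\cdots u_k$, where $\beta$ generates $K^{-2}(\mathrm{pt})$. Now use \eqref{eq:transfer} and $r\beta=\eta^2$.
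\end{proof}

\begin{lem}\label{lem:bord}
Let $W$ be a real \spinc{} cobordism from $Y_-$ to $Y_+$. The two restrictions of a Real bundle on $W\times B$ have the same index.
\end{lem}
\begin{proof}
This is the usual argument with spectral sections~\cite{MP}. Use product collars. For $b\in B$, let $\Pi_b$ be the orthogonal Calder\'on projection onto the boundary values of harmonic spinors on $W$. It is norm continuous in $b$, and it differs by a compact operator from the non-negative spectral projection of the boundary Dirac operator $D_b$~\cite{BW,BLZ}. It commutes with $R$. Thus $D_b(1+D_b^2)^{-1/2}$ is a compact perturbation of the invertible real family $2\Pi_b-1$. Hence the index on $\partial W=-Y_-\sqcup Y_+$ is zero.
\end{proof}

\subsection{The polarization class}
\begin{prop}\label{prop:index}
On a marked real 3-manifold, for elements of $\Gamma$,
\[
\mu(g)\equiv T(g,g,g)\bmod 2,\qquad \kappa(g,h)=T(g,g,h)\,\eta,\qquad \kappa(g,h,k)=T(g,h,k)\,\eta^2,
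\]
and $\kappa$ vanishes on four or more arguments. If the elements equal $1$ on all of $\Fix\tau$, then $T$ can be computed on $Y'$ itself.
\end{prop}
\begin{proof}
First suppose that all the elements equal $1$ on the fixed set. Put the surfaces $Z'_{g_i}\subset Y'$ in general position. Four of them have no common point, so the corresponding product of the classes $P_i-1$ is zero. Three of them meet in $\langle g_1'\cup g_2'\cup g_3',[Y']\rangle$ points mod two, and Lemma~\ref{lem:three} gives the formula for three arguments.

In general, Lemmas~\ref{lem:handle} and~\ref{lem:bord} allow $Y$ to be replaced by $Y_{\tR}$, where the first case applies. The remaining formulas follow from Lemma~\ref{lem:hopf}, which gives $\kappa(g,g,h)=\eta\kappa(g,h)$ and $\kappa(g,g,g)=\eta^2\kappa(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
If $\mu=0$ and $T=0$, every term in \eqref{eq:polar} vanishes. Conversely, if the class vanishes, so do its pull-backs along all homomorphisms of tori, and hence $\mu=0$ and $T=0$. Finally, $c_1(\s)$ is anti-invariant and $\Gamma$ spans $H^1(Y;\R)^{-\tau^*}$. By Poincar\'e duality, $\mu$ vanishes on $\Gamma$ exactly when $c_1(\s)$ is torsion.
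\end{proof}

\section{Framed real monopole Floer homology over the integers}\label{sec:floer}
\subsection{Orientation sets}
Fix a real \spinc{} structure on $Y$ and a real connection $B_0$. Let
\[
L_0=D_{B_0}\oplus\begin{bmatrix}*d&-d\\-d^*&0\end{bmatrix}
\]
act on invariant spinors and on anti-invariant imaginary 1-forms and functions. Let $\mathcal H$ be the affine space of bounded symmetric perturbations of $L_0$. It contains the extended Hessian $L_{\mathfrak a}$ of every configuration $\mathfrak a$. The group $\G(Y)$ acts on $\mathcal H$ by conjugation, written $L\mapsto gL$.

For invertible $L,L_1\in\mathcal H$, let $\Lambda(L,L_1)$ be the two-element set of orientations of $\det(\partial_t+L(t))$ on $\R\times Y$, where $L(t)$ is a path from $L$ to $L_1$. The space of paths is contractible, so this set is well defined. The same is true if the invariant metric is allowed to vary. Linear gluing gives products
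\[
\Lambda(L,L_1)\times\Lambda(L_1,L_2)\to\Lambda(L,L_2),\qquad (a,b)\mapsto a\cdot b .
\]
Gluing is associative and gauge equivariant. Interchanging two determinant lines contributes the sign $(-1)^{ij}$, where $i,j$ are the indices. These facts~\cite{FH}, \cite[\S20]{KM} use no complex structure. They make the sets $\Lambda$ into a groupoid.

Fix an invertible operator $L_*=L_0-\varepsilon$, with $\varepsilon$ a small constant. The pairs $(g,x)$ with $x\in\Lambda(L_*,gL_*)$ form a group under
\[
(g,x)(h,y)=(gh,\ x\cdot g(y)).
\]
Its group of components is a central extension $\widehat G$ of $G$ by $\pm1$. Let $(-1)^{\omega(g,h)}$ be the commutator of lifts of $g$ and $h$. Then $\omega\colon G\times G\to\F$ is bilinear and alternating. Changing $L_*$ to $L$ replaces $\widehat G$ by a canonically isomorphic extension, through $x\mapsto\lambda^{-1}\cdot x\cdot g(\lambda)$ for either $\lambda\in\Lambda(L_*,L)$.

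\begin{defn}
A \emph{coherent orientation} for $\tR$ is a homomorphism $s\colon\Gamma\to\widehat G$ that lifts the inclusion $\Gamma\subset G$.
\end{defn}

Any system of orientations for all homotopy classes of paths in $\widetilde{\mathcal B}$, compatible with gluing, gives such an $s$ by restriction to the loops at one point. The converse is in \S\ref{sec:complex}. Since $\Gamma$ is free abelian, $s$ exists exactly when $\omega|_\Gamma=0$, and the choices form a torsor over $\Hom(\Gamma,\pm1)$.

For a real \spinc{} cobordism $W$, define $\Lambda(L_-,W,L_+)$ in the same way, using the linearized Seiberg--Witten operators with limits $L_\pm$ on the cylindrical ends. Let $g\in\G(W)$ have restrictions $g_\pm$, and let $x_\pm\in\Lambda(L_*^\pm,g_\pm L_*^\pm)$. Define a sign by
\begin{equation}\label{eq:sgn}
x_-\cdot g(o)=\sgn(g,x_-,x_+)\ o\cdot x_+,\qquad o\in\Lambda(L^-_*,W,L^+_*).
\end{equation}
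It does not depend on $o$, and associativity shows that it is a homomorphism on the group of triples $(g,x_-,x_+)$. In particular it is trivial on commutators. Therefore
\begin{equation}\label{eq:omegabord}
\omega_{Y_-}(g_-,h_-)=\omega_{Y_+}(g_+,h_+)\qquad\text{for }g,h\in\G(W).
\end{equation}

\subsection{The commutator}
\begin{lem}\label{lem:torus}
Let $g,h\in\G(Y)$ with $\mu(h)$ even. On $X=S^1\times Y$ with the real \spinc{} structure $\s\otimes P_g$, one has $\kappa(h)=\omega(g,h)$.
\end{lem}
\begin{proof}
Consider the operators $\partial_t+L(t)$ with $L(t+1)=gL(t)$, acting on sections with $\psi(t+1)=g\psi(t)$. They form a convex set. Let $\Lambda(X)$ be the set of orientations of their determinant line. The element $h$ acts trivially on forms, so it acts on $\Lambda(X)$ by $(-1)^{\kappa(h)}$.

Gluing the two ends of the cylinder gives bijections $c\colon\Lambda(L,gL)\to\Lambda(X)$ that commute with $h$. Let $a\in\Lambda(L,L_1)$ and $b\in\Lambda(L_1,gL)$. Up to a translation in $t$, which acts trivially on $\Lambda(X)$, the elements $c(a\cdot b)$ and $c(b\cdot g(a))$ come from gluing the same two operators along the same two necks. Only the order of the two determinant lines differs. So they are equal when $a$ has even index.

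Take $x\in\Lambda(L_*,gL_*)$ and $y\in\Lambda(L_*,hL_*)$. By definition $x\cdot g(y)=(-1)^{\omega(g,h)}y\cdot h(x)$. Applying the previous paragraph with $a=y$ and $b=y^{-1}\cdot x$ gives
\[
c(x)=c\big(y^{-1}\cdot x\cdot g(y)\big)=(-1)^{\omega(g,h)}c(h(x))=(-1)^{\omega(g,h)+\kappa(h)}c(x).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:omega}
For $g,h\in\Gamma$, $\ \omega(g,h)=T(g,h,h)+T(g,g,g)\,T(h,h,h)$.
\end{prop}
\begin{proof}
By \eqref{eq:omegabord} one may replace $Y$ by $Y_{\tR}$, and so assume that $Y$ is fully marked. Suppose first that $\mu(h)$ is even. On $X=S^1\times Y$, Lemma~\ref{lem:torus} gives $\kappa_{\s\otimes P_g}(h)=\omega(g,h)\eta$ and $\kappa_{\s}(h)=0$. Let $P_1,P_2$ be the two copies of $P_h$ on $X\times\bT^2$. Subtracting, and using Lemma~\ref{lem:hopf}, one obtains
\[
\omega(g,h)\,\eta^2u_1u_2=\Ind_{\s}\big((P_g-1)(P_1-1)(P_2-1)\big).
\]
Represent $h$ by two maps $h_1,h_2$ such that $Z_g,Z_{h_1},Z_{h_2}$ are in general position. The common zeros of the three standard sections form a copy of $Z_g\cap Z_{h_1}\cap Z_{h_2}$. By Lemma~\ref{lem:three}, $\omega(g,h)=T(g,h,h)$. This is the claimed formula, because $T(h,h,h)\equiv\mu(h)$ is zero.

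Both sides of the formula are bilinear and alternating. They agree whenever the second argument lies in the kernel of $\mu$ mod two. This subgroup has index at most two, so they agree everywhere.
\end{proof}

\subsection{The chain complex}\label{sec:complex}
The non-linear analysis is that of~\cite[\S\S5--7]{Li26}. For admissible perturbations there are finitely many critical points, all non-degenerate, and all moduli spaces are regular. Zero-dimensional counts are finite. One-dimensional moduli spaces compactify to 1-manifolds whose boundary points are the once-broken solutions. The corresponding statements hold on cobordisms and in one-parameter families. There are no boundary-obstructed solutions.

Fix $L_*$ and $s$, and write $s(g)$ also for the corresponding element of $\Lambda(L_*,gL_*)$. For a critical point $[\mathfrak a]$, put
\[
\Lambda[\mathfrak a]=\Big(\coprod_{\mathfrak a\in[\mathfrak a]}\Lambda(L_*,L_{\mathfrak a})\Big)\Big/\ o\sim s(g)\cdot g(o).
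\]
This set has two elements, since $\G_{\mathbf p}$ acts freely and $s$ is a homomorphism. Let $\Z\Lambda[\mathfrak a]$ be the infinite cyclic group with these two elements as its generators, and let $\widetilde C=\bigoplus\Z\Lambda[\mathfrak a]$.

A trajectory $\gamma$ of index one from $\mathfrak a$ to $\mathfrak b$ has an orientation $e_\gamma\in\Lambda(L_{\mathfrak a},L_{\mathfrak b})$ given by translation. The map $o\mapsto o\cdot e_\gamma$ descends to an isomorphism $\Z\Lambda[\mathfrak a]\to\Z\Lambda[\mathfrak b]$ that depends only on the gauge orbit of $\gamma$. Let $\partial$ be the sum of these isomorphisms over all unparametrized trajectories of index one.

At a broken trajectory $(\gamma_1,\gamma_2)$, the orientation $e_{\gamma_1}\cdot e_{\gamma_2}$ is a universal sign times the orientation given by translation followed by the outward direction. This comparison is local; it is the unobstructed case of~\cite[\S20]{KM}. The two ends of each interval in a moduli space therefore contribute with opposite signs, and $\partial^2=0$. Define $\thmr(Y,\tR;\Z)=H(\widetilde C,\partial)$. By construction, $\widetilde C\otimes\F$ is Li's complex.

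Together with Proposition~\ref{prop:omega}, this proves Theorem~\ref{thm:main}(b), except for invariance, which is proved next.

\section{Functoriality}\label{sec:functor}
\subsection{Cobordism maps}
An object of $\textsc{rcob}^{\rm or}_*$ is a marked real 3-manifold together with a representative, a reference operator $L_*$ and a coherent orientation $s$ for each \rrsc{} structure.

\begin{defn}\label{def:orcob}
Let $W$ be a marked real cobordism between two objects. Consider the \rrsc{} structures on $W$ together with identifications of their boundary values with the chosen representatives. A \emph{compatible orientation} assigns to each an element $o_W\in\Lambda(L_*^-,W,L^+_*)$. The assignment must be invariant under isomorphisms. When a boundary identification is changed by a framed gauge transformation $u$, the element $o_W$ must change by gluing with $s_\pm(u)$ at that end.
\end{defn}

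By \eqref{eq:sgn}, a compatible orientation exists exactly when the character
\[
\chi_W\colon\Gamma(W)\to\{\pm1\},\qquad \chi_W(g)=\sgn\big(g,s_-(g_-),s_+(g_+)\big),
\]
is trivial for every \rrsc{} structure on $W$. There are then two choices for each structure. Morphisms are composed by $o_{02}=o_{01}\cdot o_{12}$. This does not depend on the identification chosen on the middle manifold, because changing it inserts $s(u)\cdot s(u)^{-1}$.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:functor}]
A regular solution $\gamma$ of index zero on $W$ has an invertible linearization, and so a canonical element $e_\gamma\in\Lambda(L_{\mathfrak a},W,L_{\mathfrak b})$. Send $o\in\Lambda(L^-_*,L_{\mathfrak a})$ to the unique $o'$ satisfying
\begin{equation}\label{eq:map}
o\cdot e_\gamma=o_W\cdot o'.
\end{equation}
Applying $g\in\G_{\mathbf c}(W)$ and multiplying on the left by $s_-(g_-)$ gives
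\[
\big(s_-(g_-)\cdot g(o)\big)\cdot e_{g\gamma}=\chi_W(g)\ o_W\cdot\big(s_+(g_+)\cdot g(o')\big).
\]
Since $\chi_W=1$, the map $\Z\Lambda[\mathfrak a]\to\Z\Lambda[\mathfrak b]$ depends only on $[\gamma]$. Let $m_W$ be the sum of these maps.

Near the boundary of a one-dimensional moduli space, a trajectory breaks off at one of the two ends of $W$. Translating it in a fixed direction moves towards the boundary in one case and away from it in the other. Thus $\partial m_W=m_W\partial$.

The remaining identities come from the one-parameter families of~\cite[\S7]{Li26}, with the local sign rules of~\cite[\S\S25--26]{KM}. These rules depend only on the type of breaking and the dimensions of the pieces. A path of metrics and perturbations gives a chain homotopy between the maps at its endpoints. Stretching the neck in a composite gives a chain homotopy from $m_{W_{02}}$ to the count of pairs $(\gamma_1,\gamma_2)$ oriented by $e_{\gamma_1}\cdot e_{\gamma_2}$. That count is $m_{W_{12}}m_{W_{01}}$, since \eqref{eq:map} gives
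\[
o\cdot e_{\gamma_1}\cdot e_{\gamma_2}=o_{01}\cdot o'\cdot e_{\gamma_2}=o_{01}\cdot o_{12}\cdot o''.
\]
The product cobordism, with $o_W$ the identity and translation-invariant data, induces the identity. Applying the composition law to cylinders with varying data now proves that $\thmr(Y,\tR;\Z)$ is independent of the metric and perturbation. Changing $L_*$ alters the group by an isomorphism that is canonical up to sign.
\end{proof}

\subsection{Links and quadratic forms}
Call $q\colon G\to\F$ a \emph{refinement} of $\omega$ if $q(-1)=0$ and $q(gh)=q(g)+q(h)+\omega(g,h)$. Refinements always exist, and they factor through $G/G^2$.

\begin{prop}\label{prop:quad}
Let $Y$ be fully marked with $H^1(Y';\F)=0$. Then coherent orientations correspond bijectively to refinements of $\omega$, by the formula
\[
s(h^2)=(-1)^{q(h)}\,\hat h^2,
\]
where $\hat h\in\widehat G$ is either lift of $h$. If $W$ is a fully marked cobordism between two such manifolds with $H^1(W';\F)=0$, then $\chi_W$ is trivial if and only if $q_-(h_-)=q_+(h_+)$ for all $h\in G(W)$.
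\end{prop}
\begin{proof}
By \eqref{eq:square}, squaring maps $G$ onto $\Gamma$, and its kernel is $\{\pm1\}$. The constant $-1$ fixes $L_*$, so its lifts square to the identity. Also $(\hat g\hat h)^2=(-1)^{\omega(g,h)}\hat g^2\hat h^2$. Hence $h\mapsto(-1)^{q(h)}\hat h^2$ is a homomorphism that kills $-1$ exactly when $q$ is a refinement.

Similarly $\Gamma(W)$ consists of the squares in $G(W)$, and
\[
\chi_W(h^2)=(-1)^{q_-(h_-)+q_+(h_+)}\,\sgn(h,\hat h_-,\hat h_+)^2 .\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:functor}(a). It also proves (b): for a link of non-zero determinant $G=\{\pm1\}$, and the only refinement is zero.

\subsection{Six fibres of the Hopf fibration}
Let $\mathsf L=T(6,6)$ be the union of six Hopf fibres $K_1,\dots,K_6$, with pairwise linking number one. Its branched double cover $Y$ is the pull-back of the Hopf bundle to a surface of genus two. This circle bundle has Euler number $\pm2$, so
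\[
H^1(Y;\Z)=\Z^4,\qquad H^2(Y;\Z)\cong\Z^4\oplus\Z/2 .
\]
The involution acts by $-1$ on $H^1(Y;\Z)$. Each \spinc{} structure has a unique real structure~\cite{Li22}.

By \eqref{eq:square}, the map $\epsilon\colon G/G^2\to\F^6$ is injective, so its image has order $2^5$. The image of a longitude upstairs links $\mathsf L$ an even number of times, so its framing coefficient is odd. The class $g'$ on the link exterior vanishes on this curve, since $g$ can be taken constant near it. Hence $\epsilon(g)$ has even weight, and the image of $\epsilon$ is the whole even-weight subspace. Thus
\[
V=G/\pm G^2=\{x\in\F^6:\textstyle\sum x_i=0\}\big/(1,\dots,1).
\]
The dot product is a symplectic form on $V\cong\F^4$.

\begin{lem}\label{lem:66}
There is a torsion real \spinc{} structure on $Y$ for which $\omega$ is the pull-back of the dot product on $V$. In particular, with a single basepoint this structure has a relative $\Z$-grading but no coherent orientation.
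\end{lem}
\begin{proof}
Mark only $K_6$. Then $G=\{\pm1\}\times\Gamma$, and $\epsilon(\Gamma)$ is the even-weight subspace of $\F^5$. By Lemma~\ref{lem:arc}, one can choose the structure so that the admissible surgery coefficients on $K_1,\dots,K_5$ are all $3$ mod $4$. For $x,y\in\{0,1\}^5$ of even weights $|x|,|y|$,
\[
x^tAy\equiv|x||y|+2\,x\cdot y\equiv2\,x\cdot y\pmod4 .
\]
By \eqref{eq:linking}, $T(g,g,h)=\epsilon(g)\cdot\epsilon(h)$. In particular $T(g,g,g)=0$, so $\mu$ is even.

For a complex line bundle $E$, twisting by the Real bundle $E\otimes\tau^*\bar E$ preserves the admissible framings. It adds $2\langle c_1(E)\cup[g],[Y]\rangle$ to $\mu(g)$. By Poincar\'e duality one can therefore arrange that $\mu=0$. Proposition~\ref{prop:omega} now gives the claimed form on $\Gamma$. Finally, $-1$ acts on $\Lambda(L_*,gL_*)$ by the parity of the real Dirac index, so $\omega(-1,g)\equiv\mu(g)=0$.
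\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}(c)]
Put one basepoint on each $K_i$. Let $\mathcal S$ be the set of \rrsc{} structures whose underlying structure is as in Lemma~\ref{lem:66}. There are two torsion \spinc{} structures. The \rrsc{} structures over each are the choices of a sign at each basepoint modulo $\epsilon(G)$, so there are $2^6/2^5=2$ of them. Hence $1\le|\mathcal S|\le4$. By Proposition~\ref{prop:quad}, a choice of coherent orientations gives a non-empty set $\mathcal Q$ of at most four quadratic refinements of the dot product on $V$.

Every permutation of six points of $S^2$ is realized by an isotopy. Lift it to an isotopy of $S^3$ that returns $\mathsf L$ and its set of basepoints to themselves. The branched cover of the trace is a mapping cylinder $W$. Both restriction maps $G(W)\to G(Y)$ are isomorphisms, and the induced automorphism of $V$ is the given permutation. By \eqref{eq:omegabord}, $W$ carries each member of $\mathcal S$ to a member of $\mathcal S$.

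If all these cobordisms could be compatibly oriented, Proposition~\ref{prop:quad} would show that $\mathcal Q$ is invariant under the symmetric group $S_6$. But $S_6\to\mathrm{Sp}(V)$ is an isomorphism. The sixteen quadratic refinements form two orbits under $\mathrm{Sp}(V)$, of sizes $10$ and $6$, according to their Arf invariant. This is a contradiction.
\end{proof}

\section{Closed marked real 4-manifolds}\label{sec:closed}
By~\cite[\S8.2]{Li26}, the determinant line over $\widetilde{\mathcal B}(X)$ is isomorphic to that of the real Dirac operator. So it is orientable exactly when the homomorphism $\kappa\colon G(X)\to\F$ vanishes on $\Gamma(X)$. By \eqref{eq:square}, this holds whenever $X$ is fully marked and $H^1(X';\F)=0$.

\begin{lem}\label{lem:regular}
Let $g\in\G(X)$. After equivariant connected sums with copies of $(\pm\mathbf{CP}^2,\mathrm{conj})$ that do not change $\kappa(g)$, the map $g$ is homotopic to one having $-1$ as a regular value. No sums are needed if $g=1$ on the fixed set.
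\end{lem}
\begin{proof}
Let $K$ be a fixed surface on which $g=-1$. If its normal Euler number is zero, its normal bundle has a nowhere vanishing section $\xi$. Near $K$, deform $g$ to $v\mapsto-\exp(i\langle\xi,v\rangle)$, where $v$ is the normal coordinate. Once this is done for all such $K$, ordinary transversality applies on the free part.

A sum with $\pm\mathbf{CP}^2$ at a point of $K$ changes the Euler number by $\mp1$. Take $g=-1$ near this point and on the new summand. Give the summand the real \spinc{} structure with $c_1$ a generator, whose Dirac index is zero. Split the determinant line along the round 3-sphere. The sum replaces the factor of a ball by that of the punctured summand. These have the same index, so the constant $-1$ acts on their orientations by the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The involution reverses the normal direction of $Z$. Since $\kappa(g)$ is a homotopy invariant, one may take the metric and a real connection $A$ to be products near $Z$, extending the given data on $Z$. There $D_A^+=\rho(dt)(\partial_t+D_Z)$, and $R$ anticommutes with $D_Z$. Decompose
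\[
H=L^2_{1/2}(Z;S^+)=H_+\oplus H_0\oplus H_-
\]
according to the sign of $D_Z$. Then $R$ interchanges $H_+$ and $H_-$ and preserves $H_0=\ker D_Z$.

Cut $X$ along $Z$ to obtain $\widehat X$. Write $g=e^{if}$ with $f\colon\widehat X\to[-\pi,\pi]$ anti-invariant. Let $Z_\pm$ be the part of the boundary where $f=\pm\pi$, and choose $t$ to point inwards at $Z_+$. An invariant $L^2_1$ spinor $\psi$ on $\widehat X$ with trace $v=v_++v_0+v_-$ on $Z_+$ has trace $Rv$ on $Z_-$. It comes from $X$ exactly when $v=Rv$.

The loop defined by $g$ consists of the connections $A-is\,df$ for $0\le s\le1$, with the ends identified by $g$. Multiplication by $e^{-isf}$ turns the corresponding Dirac operators into the fixed operator $D_A^+$ on $\widehat X$, with the boundary condition $v\in e^{-\pi is}H^R$. The ends of this loop are identified by the identity. The boundary condition says that
\[
v_+=e^{-2\pi is}Rv_-,\qquad v_0\in\ell_s:=e^{-\pi is}H_0^R .
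\]
For $0\le r\le1$ and $s\in\R/\Z$, consider the operators
\[
F_{r,s}(\psi)=\big(D_A^+\psi,\ \ v_+-re^{-2\pi is}Rv_-,\ \ [v_0]\big)\ \in\ L^2(\widehat X;S^-)^R\oplus H_+\oplus H_0/\ell_s .
\]
The operator $F_{0,s}$ is an Atiyah--Patodi--Singer problem, so it is Fredholm. The map $\psi\mapsto v_-$ is compact on $\ker D^+_A$, by the comparison of the Calder\'on and spectral projections used in Lemma~\ref{lem:bord}. Since $D_A^+$ has finite-dimensional cokernel on $\widehat X$, every $F_{r,s}$ is Fredholm.

The boundary part of $F_{1,s}$ is surjective, so $\det F_{1,s}$ is the determinant line of the given loop. At $r=0$ only the last component depends on $s$. Hence $\det F_{0,s}$ is a constant line tensored with $\det(H_0/\ell_s)^*$. The bundle $H_0/\ell_s$ is a sum of $\dim_\C H_0$ M\"obius lines. This proves that $\kappa(g)\equiv\dim_\C\ker D_Z$.

The spectrum of $D_Z$ is symmetric, and $Z$ has an orientation-reversing isometry. So the eta invariants of both the Dirac and the signature operator vanish. The theorems of~\cite{APS} then read
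\[
\operatorname{ind}_\C D_N^+=\frac18\int_Nc_1(A^t)^2-\frac1{24}\int_Np_1-\frac12\dim_\C\ker D_Z,\qquad \sigma(N)=\frac13\int_Np_1 .
\]
Eliminating $p_1$ gives the second formula.
\end{proof}

\begin{exmp}
Let $X=(\R/2\pi\Z)^2\times\mathbf{CP}^1$, with $\tau(\theta_1,\theta_2,z)=(\theta_2,\theta_1,\bar z)$. This involution is antiholomorphic, so the canonical \spinc{} structure is real. The fixed set is one torus; mark it with a circle. The map $g=e^{i(\theta_1-\theta_2)}$ is framed, and $Z=S^1\times\mathbf{CP}^1$. For the product connection, the kernel of $D_Z$ is $H^0(\mathbf{CP}^1;\mathcal O)\oplus H^1(\mathbf{CP}^1;\mathcal O)=\C$. So the determinant line is non-orientable.
\end{exmp}

\section{Relative mod two gradings}\label{sec:grading}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The group $\Z$ acts transitively on the grading set, with stabilizer $\mu(\Gamma)$~\cite[Lem.~9.1]{Li26}. A relative mod two grading therefore exists exactly when $\mu$ is even on $\Gamma$. By Proposition~\ref{prop:index}, $\mu(g)\equiv T(g,g,g)$.
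\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Suppose that (i) fails. Then some $g\in\Gamma$ equals $-1$ on a fixed circle, and it equals $1$ on a marked one. By Lemma~\ref{lem:arc}, twisting by a Real line bundle changes the parity of $\mu(g)$. Every real \spinc{} structure underlies an \rrsc{} structure~\cite[\S3.4]{Li26}, so some \rrsc{} structure has no mod two grading.

Suppose that (i) holds. By Proposition~\ref{prop:index}, $T$ is then the cup product form of $Y'$ for every $\tR$. Both assertions follow from Theorem~\ref{thm:main}(a),(b).
\end{proof}

\begin{rem}
Let $Y$ be fully marked, and let $w$ be the class of the double cover away from the branch link. The normal bundle of $Z'_g$ is classified by $w$, so $T(g,g,g)=\langle w^2,[Z_g']\rangle$. This vanishes if $w$ lifts to $\Z$, which recovers~\cite[Thm.~1.2]{Li26}. A lift to $\Z/4$ is already enough. If $H_1(Y';\Z)$ has no $\Z/2$ summand, then every class in $H^1(Y';\F)$ has square zero, so both gradings and coherent orientations exist. These two criteria were observed for $\widehat{\mathit{HFR}}$ in~\cite{Bon}.
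\end{rem}

\end{document}
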